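\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\normalsize THE EXACT SOBOLEV RANGE OF THE INVISCID LIMIT\\
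UNDER SLIP BOUNDARY CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit in a bounded three-dimensional
domain under a general Navier-type boundary condition. Beir\~ao da Veiga
and Crispo showed that strong convergence may fail, because the Euler
flow need not preserve the viscous boundary condition. We determine, for
every smooth initial datum, all the Sobolev spaces in which convergence
takes place. There is an index $k\in\{0,1,\dots,\infty\}$, defined by
inviscid equations alone, such that the limit holds in $W^{s,q}$ if and
only if $s<2k+1+1/q$. The rates are bounded from above and from below.
Persistence of the boundary condition means $k\geq1$, so it is
sufficient, as well as necessary, for strong convergence. Generic data
have $k=0$, in every domain and for every friction coefficient. For the
condition $\omega\times n=0$ we relate $k$ to the order of vanishing of
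the initial vorticity at the boundary, and we show that all values of
$k$ occur.

\vspace{.2cm}

{\bf Mathematics Subject Classification} 35Q30, 35Q31, 76D05, 76D09.

\vspace{.2cm}

{\bf Keywords.} Inviscid limit, Navier boundary conditions, persistence
property, boundary layers, optimal rates.
\end{abstract}

\section{Introduction and main results.}
Our purpose is to find the Sobolev norms in which, as $\nu\to0$, the
solutions of the Navier-Stokes problem
\begin{equation}\label{ns}
\left\{
\begin{array}{l}
\pa_t u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\\
\dv u^\nu=0,\\
u^\nu(0)=a,
\end{array}
\right.
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
\left\{
\begin{array}{l}
u^\nu\cdot n=0,\\
Bu^\nu:=\curl u^\nu\times n-Au^\nu=0,
\end{array}
\right.
\end{equation}
tend to the solution of the Euler problem
\begin{equation}\label{eu}
\left\{
\begin{array}{l}
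\pa_t u+u\cdot\nabla u+\nabla p=0,\\
\dv u=0,\qquad u\cdot n=0\ \text{ on the boundary},\\
u(0)=a.
\end{array}
\right.
\end{equation}
We write $\omega=\curl u$ and $b=\curl a$.

\vspace{.2cm}

\emph{The domain and the tensor $A$:} The set $\Om\subset\R^3$ is open,
bounded and connected, with $C^\infty$ boundary $\Ga$ and outward unit
normal $n$. The distance to $\Ga$ is $d$. The shape operator is
$S\tau=\pa_\tau n$, and $\Si\subset\Ga$ is the set where the Gaussian
curvature $\det S$ is not zero. It is nonempty, and it is dense if $\Ga$
is analytic. In \eqref{bc}, $A$ is any smooth field of symmetric
endomorphisms of the tangent planes, independent of $\nu$. The choice
$A=0$ gives the slip condition studied in \cite{BC}. The choice
$A=2S-\alpha I$ gives Navier's condition
$[(\nabla u+\nabla u^T)n]_{\tan}+\alpha u=0$.

\begin{definition}
A \emph{datum} is a field $a\in C^\infty(\oO)$ with $\dv a=0$ in $\Om$
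and $a\cdot n=0$ on $\Ga$. It is \emph{admissible} if also $Ba=0$.
\end{definition}

Given a datum, we fix any $T>0$ such that \eqref{eu} has a smooth
solution on $[0,T]\times\oO$; see \cite{Te} for local existence. As in
\cite{BC}, we say that the \emph{persistence property} holds on $[0,T]$
if $Bu=0$ on $[0,T]\times\Ga$.

\vspace{.2cm}

For $A=0$ and flat boundaries, convergence in high Sobolev norms is
proved in \cite{XX07}, \cite{BC10}, \cite{BCG}. For curved boundaries,
Beir\~ao da Veiga and Crispo \cite{BCneg}, \cite{BC} noted that
convergence in $L^1(0,T;W^{s,q})$ with $s>1+1/q$ forces persistence.
Their main theorem in \cite{BC} states that, for $A=0$ and $x_0\in\Si$,
there are admissible data for which persistence fails at points
arbitrarily close to $x_0$. For Navier's friction condition, Iftimie and
Planas \cite{IP} had observed that $H^2$ convergence cannot hold in
general.

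In the positive direction, Iftimie and Sueur \cite{IS} constructed the
leading boundary layer and obtained the bound $O(\nu^{3/4})$ in $L^2$;
see \cite{GK} for general $A$. Masmoudi and Rousset \cite{MR} proved
uniform Lipschitz and conormal bounds. For $A=0$, Wang, Xin and Zang
\cite{WXZ} obtained $O(\nu^{1/4})$ in $H^1$ and $O(\nu^{1/2})$ in
$L^\infty$. If, in addition, $b=0$ on $\Ga$, persistence holds, and Xiao
and Xin \cite{XX11} and Berselli and Spirito \cite{BS}, \cite{BS2}
proved better estimates, which involve up to two space derivatives.

We show that the whole question is governed by one integer. Set $u_0=u$,
and define $u_1,u_2,\dots$ on $[0,T]\times\oO$ by the linear inviscid
problems
\begin{equation}\label{uj}
\left\{
\begin{array}{l}
\pa_t u_j+\sum_{i=0}^j u_i\cdot\nabla u_{j-i}+\nabla p_j=\Delta u_{j-1},\\[2pt]
\dv u_j=0,\qquad u_j\cdot n=0\ \text{ on }\Ga,\\
u_j(0)=0.
\end{array}
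\right.
\end{equation}

\begin{definition}
The \emph{persistence index} $k=k(a,T)$ is the least $j\geq0$ such that
$Bu_j\not\equiv0$ on $[0,T]\times\Ga$. If there is no such $j$, then
$k=\infty$.
\end{definition}

Thus persistence means $k\ge1$. For non-integer $s$, $W^{s,q}$ denotes
the Sobolev-Slobodetskii space on $\Om$ (the H\"older space if
$q=\infty$). Our main result is the following.

\begin{theorem}\label{main}
Let $a$ be any datum. For all small $\nu$, problem \eqref{ns},
\eqref{bc} has a unique strong solution on $[0,T]$. Let
$1\le q\le\infty$, $0\le s<\infty$, and
$$
s_*=2k+1+\frac1q\,.
$$
a) If $s<s_*$, then $u^\nu\to u$ in $C([0,T];W^{s,q})$.\\
b) If $s\ge s_*$, then
$\liminf_{\nu\to0}\|u^\nu-u\|_{L^1(0,T;W^{s,q})}>0$.\\
c) Let $s\le s_*$, and exclude the trivial case in which $u^\nu=u$ for
all $\nu$. There are $c,C>0$ such that, for $1\le r\le\infty$ and small
$\nu$,
$$
c\,\nu^{\mu}\le\|u^\nu-u\|_{L^r(0,T;W^{s,q})}\le C\,\nu^{\mu},
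\qquad \mu=\min\Big\{1,\frac{s_*-s}{2}\Big\}.
$$
\end{theorem}

In particular, the necessary condition of \cite{BCneg}, \cite{BC} is
sufficient, and two derivatives separate the two possible behaviours.

\begin{corollary}
If persistence holds on $[0,T]$, then $u^\nu\to u$ in
$C([0,T];W^{s,q})$ for all $s<3+1/q$. Otherwise this convergence holds
exactly for $s<1+1/q$.
\end{corollary}

The remaining results concern the value of $k$. The first one extends
the main theorem of \cite{BC} to all $A$ and to all non-planar points.

\begin{theorem}\label{generic}
Let $x_0\in\Ga$, and assume that $S(x_0)\ne0$ or $A(x_0)\ne0$. The
admissible data for which
\begin{equation}\label{fail}
\pa_t(Bu)(0,x_0)\neq0
\end{equation}
form an open dense subset of the space of admissible data, in the
$C^\infty(\oO)$ topology. These data have $k=0$ for every $T$. On the
other hand, if $S$ and $A$ vanish near $x_0$, then $Bu=0$ near $(0,x_0)$
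for every admissible datum.
\end{theorem}

Let $m\in\{0,1,\dots,\infty\}$ be the \emph{order of vanishing} of $b$
on $\Ga$, that is, the supremum of the integers $j$ such that
$b=O(d^j)$. Let $X(t,x)$ be the flow of $u$.

\begin{theorem}\label{index}
Let $A=0$, and let $a$ be admissible. Then:\\
a) Persistence holds on $[0,T]$ if and only if $n(X(t,x))=n(x)$ for all
$t\in[0,T]$ and all $x\in\Ga$ with $b(x)\neq0$. If $\Si$ is dense, this
happens if and only if $b=0$ on $\Ga$.\\
b) One has $k\ge\lceil m/2\rceil$. In particular, if $m=\infty$, then
$u^\nu-u=O(\nu)$ in every Sobolev norm.\\
c) One has
\begin{equation}\label{km}
k=\lceil m/2\rceil
\end{equation}
in each of the following cases: $m=0$ and $\Si$ is dense; $m\ge2$ is
even; $m$ is odd and $\Delta^{(m+1)/2}b\times n\not\equiv0$ on $\Ga$.
\end{theorem}

One might expect \eqref{km} to hold for all admissible data when $\Si$
is dense. This is false, so the hypothesis in the odd case cannot be
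dropped.

\begin{theorem}\label{example}
Let $A=0$. There are a bounded domain with analytic boundary and an
admissible steady Euler flow in it such that $m=1$, and $k\ge2$ for
every $T$.
\end{theorem}

\section{Remarks}
Every bounded domain has points where $S\ne0$. Hence, whatever $\Om$ and
$A$ are, generic admissible data have $s_*=1+1/q$. This includes the
stress-free condition $A=2S$, for which the strong limit is posed as an
open problem in \cite[Remark 2.1]{BC}. If $A\not\equiv0$, our proof
gives data with $k=0$ that are compactly supported in $\Om$. If $A=0$,
all compactly supported data have $k=\infty$.

\vspace{.2cm}

Let $A=0$, let $\tau\not\equiv0$ be a tangent field on $\Ga$, extended
constantly along the normals, and let $\chi$ be a cut-off function equal
to $1$ near $0$. For $m\ge1$ the datum $a=\curl(\chi(d)d^{m+2}\tau)$ has
$b=-(m+2)(m+1)d^m\tau+O(d^{m+1})$. So every value of $k$ occurs in every
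domain. These examples also show that, for odd $m$, the data excluded in
Theorem \ref{index}\,c) lie in a proper closed subspace of those with
$b=O(d^m)$.

\vspace{.2cm}

The second sentence of Theorem \ref{index}\,a) combines the argument of
\cite{BC} with the observation of \cite{XX11}, \cite{BS}. Some
hypothesis on $\Ga$ is needed there: if $b|_\Ga$ is supported in the
interior of a flat piece, persistence holds for small $T$. We do not
know whether, in a bounded domain, it can hold with $b\neq0$ on a
developable piece which is not flat.

\vspace{.2cm}

When $k=0$, Theorem \ref{main} shows that the three rates quoted above
from \cite{IS}, \cite{WXZ} are attained. It is therefore incompatible
with the bound $\|u^\nu-u\|_{L^2}^2=O(\nu^{2-s})$ for all $s>0$, stated
in the arXiv version of \cite[Theorem 1.1]{XX13}. The proof given there
estimates a boundary integral by the $H^s(\Om)$ norm, which requires
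$s>1/2$. From that paper we use only the preliminary facts of its
Section 2.

\vspace{.2cm}

The profile equation \eqref{prandtl} below is that of \cite{IS}, and the
use of accurate approximate solutions together with a rough stability
estimate is classical in boundary layer theory. Here the expansion is
made in powers of $\sqrt{\nu t}$. This removes all compatibility
conditions at $t=0$, and gives the full range of $s$ uniformly in time.
Unlike the papers quoted above, we treat only $C^\infty$ data and
domains.

\section{Approximate solutions}
In the sequel $0<\nu\le1$, $0<t\le T$, and
$$
\de=\sqrt{\nu t}\,.
$$
Constants do not depend on $\nu$ or $t$. We denote by $P$ the Leray
projector, and set $[v,w]=v\cdot\nabla w-w\cdot\nabla v$.

Near $\Ga$ we write $x=y-d\,n(y)$, with $y\in\Ga$ and $0\le d\le3d_0$,
and set $n(x)=n(y)=-\nabla d$. Then $\nabla+n\,\pa_d$ involves only $y$
derivatives. A field is \emph{tangential} if it is orthogonal to $n$,
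and $\Pi$ is the orthogonal projection onto $n^\perp$. We fix a smooth
$\chi(d)$, equal to $1$ for $d\le d_0$ and to $0$ for $d\ge2d_0$.

We use two classes of smooth functions, or fields, depending on $\nu$. A
function on $(0,T]\times\oO$, or on $(0,T]\times\Ga$, belongs to the
interior class $\cI^\ga$ if
$$
|(t\pa_t)^l\nabla^j f|\le C_{lj}\,\de^\ga\qquad\text{for all } l,j.
$$
A function of $(t,y,d)\in(0,T]\times\Ga\times[0,\infty)$ belongs to the
layer class $\cL^\ga$ if
$$
|(t\pa_t)^l\nabla_y^i(\de\pa_d)^jf|\le
C_{lijM}\,\de^\ga(1+d/\de)^{-M}\qquad\text{for all } l,i,j,M.
$$
Elements of $\cL^\ga$ regarded as functions on $\Om$ are required to
vanish for $d\ge2d_0$. Both classes decrease as $\ga$ increases. Orders
add in products, and a product with a layer factor is a layer term. The
operator $\pa_d$ maps $\cL^\ga$ to $\cL^{\ga-1}$. Multiplication by $d$
or by $1-\chi$, and the integral $\int_d^\infty$, map $\cL^\ga$ to
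$\cL^{\ga+1}$. The trace at $d=0$ maps $\cL^\ga$ to $\cI^\ga$.

\begin{lemma}\label{outer}
Let $\ga>0$ and $f\in\cI^\ga$. There is a divergence free
$w\in\cI^\ga$, tangent to $\Ga$, such that
$t(\pa_tw+u\cdot\nabla w+w\cdot\nabla u)-f$ is a gradient.
\end{lemma}
\begin{proof}
The bracket of two divergence free fields tangent to $\Ga$ has the same
two properties. So the equation reads
$$
\pa_tw+[u,w]+2P(w\cdot\nabla u)=Pf/t.
$$
The first two terms describe transport by the flow $X$, and the third is
a bounded operator on every $H^j$. Duhamel's formula gives a solution
with
$\|w(t)\|_{H^j}\le C\int_0^t(\nu t')^{\ga/2}\,dt'/t'\le C\de^\ga$. The
derivatives $(t\pa_t)^lw$ are estimated inductively from the equation.
\end{proof}

The same Duhamel formula solves \eqref{uj}, and shows by induction that
\begin{equation}\label{tj}
t^{-j}u_j\in C^\infty([0,T]\times\oO),\qquad\text{hence}\qquad
\nu^ju_j\in\cI^{2j}.
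\end{equation}

Let $\bar u=u|_\Ga$, and write $u\cdot\nabla d=\beta(t,y)\,d+O(d^2)$.
For tangential $v(t,y,d)$ we set
\begin{equation}\label{prandtl}
\cP v=t\big(\pa_tv+\Pi(\bar u\cdot\nabla_yv+v\cdot\nabla_y\bar u)
+\beta\,d\,\pa_dv-\nu\pa_d^2v\big).
\end{equation}

\begin{lemma}\label{layer}
Let $\ga>0$, and let $f\in\cL^\ga$ and $h\in\cI^{\ga-1}$ be tangential,
the latter defined on $\Ga$. There is a tangential $v\in\cL^\ga$ with
$\cP v=f$ and $\pa_dv|_{d=0}=h$.
\end{lemma}
\begin{proof}
Put $y=X(t,y_0)$ and $d=\rho z$, where $\pa_t\rho=\beta\rho$ along the
trajectory and $\rho(0)=1$. Write $v=J\tilde v$, where
$J(t,y_0):T_{y_0}\Ga\to T_y\Ga$ is the solution operator of the linear
differential equation $\Pi(\dot v+v\cdot\nabla_y\bar u)=0$ along the
trajectory. Then $\cP v=tJ(\pa_t-\nu\rho^{-2}\pa_z^2)\tilde v$. Next,
take $\int_0^t\rho^{-2}$ as the new time. It is $t$ times a smooth
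positive function of $(t,y_0)\in[0,T]\times\Ga$. All these changes are
independent of $\nu$ and preserve the estimates defining our classes.
After renaming, we have to solve, componentwise,
$$
t(\pa_t-\nu\pa_z^2)v=f,\qquad \pa_zv|_{z=0}=h,
$$
where $y_0$ is a parameter. The final time now depends on $y_0$, which
is harmless, since formula \eqref{duh} below involves only earlier
times. By subtracting $-\de h e^{-z/\de}\in\cL^\ga$ from $v$, we may
assume that $h=0$.

Let $\zeta=z/\de$, $f=F(t,\zeta)$ and $v=W(t,\zeta)$. In these variables
$\cL^\ga$ is defined by the bounds $C\de^\ga(1+\zeta)^{-M}$ for all
derivatives formed with $t\pa_t$, $\nabla_{y_0}$ and $\pa_\zeta$. If $H$
denotes the Neumann heat semigroup on the half-line, Duhamel's formula
becomes
\begin{equation}\label{duh}
W(t,\cdot)=\int_0^1H(1-\theta)\big[F(\theta t,\cdot/\sqrt\theta\,)\big]
\,\frac{d\theta}{\theta}\,.
\end{equation}
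The function in brackets is bounded by
$C\theta^{\ga/2}\de^\ga(1+\zeta)^{-M}$. In the supremum norm with weight
$(1+\zeta)^M$, the operators $H(1-\theta)$ and
$\sqrt{1-\theta}\,\pa_\zeta H(1-\theta)$ are uniformly bounded. Moreover
$t\pa_t$ and $\nabla_{y_0}$ commute with the map $F\mapsto W$. This
proves the required bounds when at most one $\pa_\zeta$ occurs. The
others follow by induction from
$\pa_\zeta^2W=t\pa_tW-\frac12\zeta\pa_\zeta W-F$.
\end{proof}

For $\ga\ge1$, let $\cC^\ga$ be the class of divergence free fields on
$\Om$, tangent to $\Ga$, of the form
$$
W=v+v'+w,\qquad v\in\cL^\ga\ \text{tangential},\quad
v'\in\cL^{\ga+1},\quad w\in\cI^{\ga+1}.
$$
We have $\cC^{\ga+1}\subset\cC^\ga$, and every $W\in\cC^\ga$ satisfies
\begin{equation}\label{point}
|\nabla^jW|\le C\de^{\ga-j}(1+d/\de)^{-2}+C\de^{\ga+1}.
\end{equation}
Since $v\cdot\nabla$ contains no normal derivative,
\begin{equation}\label{prod}
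W\in\cC^\ga,\ W'\in\cC^{\ga'}\quad\Longrightarrow\quad
W\cdot\nabla W'\in\cL^{\ga+\ga'}+\cI^{\ga+\ga'+2}.
\end{equation}
Set $\cN(V)=t(\pa_tV+V\cdot\nabla V-\nu\Delta V)$. We call
$V\in u+\cC^1$ an \emph{approximation of order $\ga$} if
\begin{equation}\label{order}
\cN(V)\in\cL^\ga+\cI^{\ga+1}\ \text{ modulo gradients},\qquad
BV\in\cI^{\ga-1}.
\end{equation}

\begin{proposition}\label{step}
If $V$ is an approximation of order $\ga\ge1$, there is $W\in\cC^\ga$
such that $V+W$ is an approximation of order $\ga+1$.
\end{proposition}
\begin{proof}
Let $\cM W=t(\pa_tW+u\cdot\nabla W+W\cdot\nabla u)-\de^2\Delta W$. This
operator preserves the interior classes. It also preserves the layer
classes, because $u\cdot\nabla d=O(d)$. For $W\in\cC^\ga$, \eqref{prod}
gives
\begin{equation}\label{nonlin}
\begin{split}
\cN(V+W)-\cN(V)-\cM W&=t(V-u)\cdot\nabla W+tW\cdot\nabla(V-u+W)\\
&\in\cL^{\ga+1}+\cI^{\ga+3}.
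\end{split}
\end{equation}

Let $f\in\cL^\ga$ be the layer part of $\cN(V)$. By Lemma \ref{layer}
there is a tangential $v\in\cL^\ga$ with $\cP v=-\Pi f$ and
$\pa_dv|_{d=0}=BV$. Define
$$
W_1=\curl\Big(\chi(d)\int_0^d n\times v(t,y,z)\,dz\Big).
$$
The potential vanishes on $\Ga$, so $W_1$ is tangent to $\Ga$. By
writing $\int_0^d=\int_0^\infty-\int_d^\infty$, and using
$-n\times(n\times v)=v$, we find
$$
W_1=\chi v+v'+w_1,\qquad v'\in\cL^{\ga+1},\quad w_1\in\cI^{\ga+1}.
$$
Taylor expansion of the coefficients of $\cM$ at $d=0$ shows that
$\Pi\cM(\chi v)-\cP v\in\cL^{\ga+1}$. Hence, up to $\cL^{\ga+1}$, the
field $f+\cM(\chi v)$ equals $\phi\,n$ for some scalar $\phi\in\cL^\ga$.
Such a field is a gradient up to $\cL^{\ga+1}$, since
$\phi\,n-\nabla\int_d^\infty\phi\in\cL^{\ga+1}$. Therefore, modulo
gradients and $\cL^{\ga+1}$,
$$
\cN(V)+\cM W_1=F\in\cI^{\ga+1}.
$$
Let $w_2\in\cI^{\ga+1}$ be given by Lemma \ref{outer} for the right hand
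side $-F$. Modulo gradients,
$F+\cM w_2=-\de^2\Delta w_2\in\cI^{\ga+3}$. By \eqref{nonlin}, the field
$V+W$, with $W=W_1+w_2$, satisfies the first condition in \eqref{order}
at order $\ga+1$. Finally $BW+\pa_dv|_{d=0}\in\cI^\ga$, so that
$B(V+W)\in\cI^\ga$.
\end{proof}

\begin{corollary}\label{approx}
Let $l\le k$ be a nonnegative integer, and let
$U_l=\sum_{j=0}^l\nu^ju_j$. There are approximations
$V\in U_l+\cC^{2l+1}$ of arbitrarily high order.
\end{corollary}
\begin{proof}
By \eqref{tj}, $U_l-u\in\cC^1$ and $BU_l=\nu^lBu_l\in\cI^{2l}$. Modulo
gradients,
$$
\cN(U_l)=t\sum_{i,j\le l<i+j}\nu^{i+j}u_i\cdot\nabla u_j
-\de^2\nu^l\Delta u_l\in\cI^{2l+2}.
$$
So $U_l$ has order $2l+1$, and we iterate Proposition \ref{step}.
\end{proof}

\section{Proof of Theorem \ref{main}}
We denote the norms of $L^2$, $H^j$ and $W^{s,q}$ by $\|\cdot\|$,
$\|\cdot\|_j$ and $\|\cdot\|_{s,q}$. For divergence free fields tangent
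to $\Ga$, Green's formula reads
\begin{equation}\label{green}
\begin{gathered}
-\int_\Om\Delta v\cdot w=\mathfrak a(v,w)-\int_\Ga Bv\cdot w,\\
\mathfrak a(v,w)=\int_\Om\curl v\cdot\curl w-\int_\Ga Av\cdot w.
\end{gathered}
\end{equation}
We use the following standard facts; see \cite[Section 2]{XX13}, and
\cite{ADN}, \cite{SS} for elliptic regularity. For large $\lambda$, the
form $\mathfrak a(v,v)+\lambda\|v\|^2$ is equivalent to $\|v\|_1^2$. The
associated operator $\cA=\lambda-P\Delta$, with the boundary condition
\eqref{bc}, is self-adjoint and satisfies
$\|v\|_{j+2}\le C\|\cA v\|_j$ for $j\ge0$. Problem \eqref{ns},
\eqref{bc} has a unique local strong solution. It is continuous in
$H^1$, smooth for $t>0$, and can be continued as long as its $H^1$ norm
is bounded.

\begin{lemma}\label{rough}
If $\|u^\nu\|_1\le K_0$ on $[0,t]$, then
$\|u^\nu(t)\|_j\le C(j,K_0)\,\de^{-c_j}$ for all $j$, where $c_j$
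depends only on $j$.
\end{lemma}
\begin{proof}
The field $v(\tau)=\nu^{-1}u^\nu(\tau/\nu)$ solves the problem with
viscosity $1$ on $[0,\de^2]$. There $\|v\|_1\le K:=C\de^{-2}$, and we
may assume $K\ge1+\de^{-2}$. It is enough to bound $\|v(\de^2)\|_j$ by a
polynomial in $K$. The fields $v_l=\pa_\tau^lv$ satisfy \eqref{bc} and
\begin{equation}\label{vl}
v_{l+1}+\cA v_l=Pf_l,\qquad
f_l=\lambda v_l-\sum_{i=0}^l\binom li v_i\cdot\nabla v_{l-i}.
\end{equation}
Since $\|w\|_{L^\infty}+\|\nabla w\|_{L^3}\le
C\|w\|^{1/4}\|w\|_2^{3/4}$, we have
\begin{equation}\label{fl}
\|f_l\|^2\le\tfrac12\|\cA v_l\|^2+CK^8\|v_l\|^2
+C\sum_{0<i<l}\|v_i\|_2^2\|v_{l-i}\|_1^2.
\end{equation}
Squaring \eqref{vl} gives
$$
\frac{d}{d\tau}\|\cA^{1/2}v_l\|^2+\|v_{l+1}\|^2+\|\cA v_l\|^2\le\|f_l\|^2.
$$
We multiply by $\phi^2$, where $\phi(\tau)$ is a cut-off function
vanishing on an initial interval, with $|\phi'|\le CK$, and we use
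$$
2|\phi\phi'|\,\|\cA^{1/2}v_l\|^2\le
\tfrac14\phi^2\|\cA v_l\|^2+4|\phi'|^2\|v_l\|^2.
$$
By induction on $l$, the quantities $\sup\|v_l\|_1^2$ and
$\int(\|v_l\|_2^2+\|v_{l+1}\|^2)\,d\tau$ are polynomially bounded on
$[\theta\de^2,\de^2]$, for each $\theta\in(0,1)$. Now fix $\tau=\de^2$.
From \eqref{vl} and \eqref{fl}, again by induction on $l$, all the norms
$\|v_l\|_2$ are polynomially bounded. For $j\ge2$,
$$
\|v_l\|_{j+1}\le C\Big(\|v_{l+1}\|_{j-1}+\|v_l\|_{j-1}
+\sum_{i=0}^l\|v_i\|_j\|v_{l-i}\|_j\Big),
$$
and induction on $j$ ends the proof.
\end{proof}

\begin{proposition}\label{expansion}
There is $\nu_0>0$ such that, for $\nu\le\nu_0$, the strong solution
exists on $[0,T]$. For all integers $0\le l\le k$ and $j\ge0$,
\begin{equation}\label{key}
|\nabla^j(u^\nu-U_l)|\le C\de^{2l+1-j}(1+d/\de)^{-2}+C\de^{2l+2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $K_0=1+\sup_{[0,T]}\|u\|_1$, and consider an interval
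$[0,T']\subset[0,T]$ on which $\|u^\nu\|_1\le K_0$. Let
$V\in U_l+\cC^{2l+1}$ be an approximation of order $\ga$, and let
$e=u^\nu-V$. By \eqref{point}, $\nabla V$ is uniformly bounded and
$\|V-u\|_1\le C\de^{1/2}$. In particular $\|e(t)\|\to0$ as $t\to0$.
Modulo gradients,
$$
\pa_te+u^\nu\cdot\nabla e+e\cdot\nabla V-\nu\Delta e=O(\de^\ga/t),
$$
and $Be=O(\de^{\ga-1})$. We multiply by $e$ and use \eqref{green}. The
boundary term is at most $C\nu\de^{\ga-1}\|e\|_1$. It is absorbed by the
viscous term, at the cost of $C\nu\de^{2\ga-2}=C\de^{2\ga}/t$. Thus
$$
\frac{d}{dt}\|e\|^2\le C\|e\|^2+C\,\frac{\de^\ga}{t}\,(\|e\|+\de^\ga).
$$
The function $Y=(\|e\|^2+\de^{2\ga})^{1/2}$ satisfies
$Y'\le CY+C\de^\ga/t$ and $Y(0)=0$. Hence $\|e\|\le C\de^\ga$.

By Lemma \ref{rough} and \eqref{point}, $\|e\|_{2j}\le C\de^{-c}$, where
$c=\max\{c_{2j},2j\}$ does not depend on $\ga$. Interpolation gives
\begin{equation}\label{err}
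\|e\|_j\le C\de^{(\ga-c)/2}.
\end{equation}
Take first $l=0$, $j=1$ and $\ga$ large. We get
$\|u^\nu-u\|_1\le C\de^{1/2}\le1/2$ on $[0,T']$ for $\nu\le\nu_0$, with
$\nu_0$ independent of $T'$. By continuation, the solution exists and
satisfies $\|u^\nu\|_1\le K_0$ on $[0,T]$. So \eqref{err} holds on
$(0,T]$ for all $l\le k$, all $j$ and arbitrarily large $\ga$. Now
\eqref{key} follows from Sobolev's embedding and from \eqref{point},
applied to $V-U_l$.
\end{proof}

\emph{Proof of Theorem \ref{main}}: We use the interpolation inequality
$$
\|w\|_{s,q}\le C\|w\|_{s_0,q}^{1-\theta}\|w\|_{s_1,q}^\theta,\qquad
s=(1-\theta)s_0+\theta s_1.
$$
Integration of \eqref{key} gives, for integer $s$, and then for all
$s\ge0$,
\begin{equation}\label{upper}
\|u^\nu-U_l\|_{s,q}\le C\de^{2l+1+1/q-s}.
\end{equation}
Moreover $\|U_l-u\|_{s,q}\le C\de^2$, and $U_0=u$. We take $l=k$, or $l$
large if $k=\infty$. This proves the upper bound in c). It also proves
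a), including continuity at $t=0$.

Let $k<\infty$ and $w=u^\nu-U_k$. There are a compact interval
$I\subset(0,T]$ of positive length and a nonempty open set
$\Ga'\subset\Ga$ such that $|Bu_k|\ge c>0$ on $I\times\Ga'$. We have
$Bw=-\nu^kBu_k$, while $|w|\le C\nu^{k+1/2}$ by \eqref{key}. So, for
small $\nu$, $|\nabla w|\ge c\nu^k$ on $I\times\Ga'$. For $t\in I$ we
also have $|\nabla^2w|\le C\nu^{k-1/2}$. Hence the lower bound on
$|\nabla w|$ holds, with a smaller constant, in a layer of thickness
$c\sqrt\nu$ over $\Ga'$. This proves the case $s=1$ of
\begin{equation}\label{lower}
\|w(t)\|_{s,q}\ge c\,\nu^{(s_*-s)/2},\qquad t\in I,\quad s\ge0.
\end{equation}
For $s<1$, interpolate $\|w\|_{1,q}$ between the orders $s$ and $2$, and
use \eqref{upper} at order $2$. For $s>1$, use the orders $0$ and $s$.
This gives \eqref{lower} in general.

If $k=0$, then $w=u^\nu-u$. If $s>s_*-2$, then $U_k-u=O(\nu)$ is
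negligible in comparison with \eqref{lower}. This proves b), and the
lower bound in c) in these two cases. It remains to consider
$1\le k\le\infty$ and $\mu=1$. By \eqref{key} with $l=1$,
$$
|u^\nu-u-\nu u_1|\le C\nu^{3/2}.
$$
The lower bound follows unless $u_1\equiv0$. In that case $\Delta u$ is
a gradient, by \eqref{uj}. Since $Bu=0$, the field $u$ then solves
\eqref{ns}, \eqref{bc}, and $u^\nu=u$. \qed

\section{A boundary identity}
The operator $D=\pa_t+u\cdot\nabla$ acts on functions defined on
$[0,T]\times\Ga$. We extend $A$ to a $3\times3$ matrix by $An=0$. For
$A=0$, $t=0$ and admissible data, the following formula is the main
identity of \cite{BC}.

\begin{proposition}
There is a smooth matrix field $L$ on $[0,T]\times\Ga$ such that $g=Bu$
satisfies
\begin{equation}\label{ident}
Dg=2(\omega\cdot n)\,n\times Su+A\nabla p-(\pa_uA)u+L(g+Au).
\end{equation}
\end{proposition}
\begin{proof}
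Let $h=\omega\times n$, so that $\omega=(\omega\cdot n)n+n\times h$.
Since $u\cdot n=0$ on $\Ga$, for tangent $\tau$ we have
$$
h\cdot\tau=\tau\cdot\pa_nu-n\cdot\pa_\tau u=\tau\cdot(\pa_nu+Su).
$$
Hence $\pa_nu\times n=h\times n+n\times Su$. From
$D\omega=\omega\cdot\nabla u$ and $Dn=Su$ we obtain
$$
Dh=(\omega\cdot\nabla u)\times n+\omega\times Su
=2(\omega\cdot n)\,n\times Su+Lh,
$$
where
$$
Lh=(\omega\cdot n)\,h\times n+\big((n\times h)\cdot\nabla u\big)\times n
+(n\times h)\times Su.
$$
It remains to subtract $D(Au)=(\pa_uA)u-A\nabla p$.
\end{proof}

The next two lemmas show that the first two terms on the right of
\eqref{ident} can be made nonzero.

\begin{lemma}\label{ext}
Every smooth tangent field $v$ on $\Ga$ is the trace of an admissible
datum.
\end{lemma}
\begin{proof}
Take $a=\curl\big(\chi(d)(d\,n\times v+d^2\psi)\big)$, with $v$ and the
tangent field $\psi$ constant along the normals. Then $a=v$ on $\Ga$.
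The contribution of $\psi$ to $Ba$ is $-2\psi\times n$, so $\psi$ can be
chosen to make $Ba=0$.
\end{proof}

\begin{lemma}\label{press}
Let $\tau\neq0$ be tangent to $\Ga$ at $x_0$. There is a datum
$a\in C_0^\infty(\Om)$ whose initial pressure satisfies
$\pa_\tau p(x_0)\ne0$.
\end{lemma}
\begin{proof}
By the $W^{2,4}$ estimate for the Neumann problem, the embedding
$W^{2,4}\subset C^1(\oO)$ and duality, there is $h\in L^{4/3}(\Om)$ such
that
$$
\pa_\tau\phi(x_0)=-\int_\Om h\,\Delta\phi\qquad
\text{for all }\phi\in C^\infty(\oO)\text{ with }\pa_n\phi=0.
$$
Taking $\phi\in C_0^\infty(\Om)$, we see that $h$ is harmonic. If $h$
were affine, we would have $\pa_\tau\phi(x_0)=\int_\Ga\phi\,\pa_nh$.
This is impossible, since $\phi|_\Ga$ is arbitrary. So there are a ball
in $\Om$ and a unit vector $e$ such that $e\cdot(\nabla^2h)e$ does not
vanish in the ball. Let $\eta\not\equiv0$ be smooth and compactly
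supported there, let $\xi\perp e$ be a unit vector, and set
$$
a=\lambda^{-1}\curl\big(\eta\sin(\lambda\xi\cdot x)\,e\times\xi\big)
=\eta\cos(\lambda\xi\cdot x)\,e+O(\lambda^{-1}).
$$
The pressure solves $-\Delta p=\sum\pa_i\pa_j(a_ia_j)$, $\pa_np=0$.
Therefore, as $\lambda\to\infty$,
\[
\pa_\tau p(x_0)=\int_\Om a\cdot(\nabla^2h)a\ \longrightarrow\
\frac12\int_\Om\eta^2\,e\cdot(\nabla^2h)e\ne0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{generic} and \ref{index}}
\emph{Proof of Theorem \ref{generic}}: The left hand side of
\eqref{fail} is $Q(a)=-BP(a\cdot\nabla a)(x_0)$, a continuous quadratic
map on the linear space of admissible data. The set $\{Q\ne0\}$ is open.
It is dense as soon as it contains one element $a_*$, because
$Q(a+\varepsilon a_*)$ is then a nonzero polynomial in $\varepsilon$.
Since $g(0)=0$ on $\Ga$, we have $Q(a)=Dg(0,x_0)$.

Suppose that $A(x_0)\neq0$. For compactly supported $a$, \eqref{ident}
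gives $Q(a)=A\nabla p(x_0)$. As $A$ is symmetric, it suffices to apply
Lemma \ref{press} with $\tau$ in the range of $A(x_0)$.

Suppose that $A(x_0)=0$ and $S(x_0)\neq0$. Then
$$
Q(a)=\big[\,2(b\cdot n)\,n\times Sa-(\pa_aA)a\,\big](x_0).
$$
Here $b\cdot n$ is the surface curl of $a|_\Ga$. By Lemma \ref{ext}, we
may fix $a(x_0)$ with $Sa(x_0)\neq0$, and still give any value to
$(b\cdot n)(x_0)$. So $Q\not\equiv0$.

If $S=A=0$ near $x_0$, then $Dg=Lg$ there. The last assertion follows by
integration along the trajectories. \qed

\vspace{.2cm}

\emph{Proof of Theorem \ref{index}}: a) Here
$Dg=2(\omega\cdot n)\,n\times Su+Lg$ and $g(0)=0$. So persistence is
equivalent to
\begin{equation}\label{crit}
(\omega\cdot n)\,Su=0\qquad\text{on }[0,T]\times\Ga.
\end{equation}
By Cauchy's formula $\omega(t,X(t,x))=\nabla X(t,x)\,b(x)$, the
vorticity along a trajectory is always zero or never zero, according to
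whether $b(x)=0$ or not. If persistence holds and $b(x)\ne0$, then
$\omega\cdot n\ne0$ along the trajectory, and \eqref{crit} gives
$Dn=Su=0$. Conversely, if $n$ is constant along these trajectories,
\eqref{crit} holds.

Assume persistence, and let $b(x)\ne0$ at some $x\in\Si$. As in
\cite{BC}, \eqref{crit} implies that $a=0$ on $\Ga$ near $x$. Hence
$b\cdot n=0$ there, which contradicts $b(x)\ne0$ because $b\times n=0$.
So $b=0$ on the closure of $\Si$, and a) follows.

b) The fields $\omega_j=\curl u_j$, $j\ge1$, satisfy
\begin{equation}\label{omj}
\pa_t\omega_j+[u,\omega_j]=\Delta\omega_{j-1}
-\sum_{i=1}^j[u_i,\omega_{j-i}],\qquad\omega_j(0)=0.
\end{equation}
The property of a smooth field of being $O(d^l)$ is preserved by
transport along $X$, and by brackets with fields tangent to $\Ga$. The
Laplacian lowers $l$ by at most two. Thus $b=O(d^l)$ implies, by
induction and Duhamel's formula, that $\omega_j=O(d^{l-2j})$ for
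$2j\le l$. Hence $\omega_j=0$ on $\Ga$ whenever $2j<m$.

c) The case $m=0$ follows from a). By \eqref{tj}, all the brackets in
\eqref{omj} are $O(t^j)$. By induction,
$$
\omega_j=\frac{t^j}{j!}\,\Delta^jb+O(t^{j+1})\qquad\text{in }C^\infty(\oO).
$$
So $k\le j$ if $\Delta^jb\times n\not\equiv0$ on $\Ga$. With b), this
settles the odd case. Let $m\ge2$ be even. Near $\Ga$ we have $b=d^mw$,
with $w$ smooth and $w|_\Ga\not\equiv0$. The equation $\dv b=0$ gives
$w\cdot n=0$ on $\Ga$. Therefore
$\Delta^{m/2}b\times n=m!\,w\times n\not\equiv0$ on $\Ga$. \qed

\section{Proof of Theorem \ref{example}}
We construct a steady flow in a thin toroidal shell, such that
\begin{equation}\label{goal}
b=0,\qquad\Delta b=0,\qquad\nabla b\not\equiv0\qquad\text{on }\Ga.
\end{equation}
Then $m=1$. Moreover the right hand side of \eqref{omj} for $j=1$
vanishes on $\Ga$. So $\omega_1=0$ on $\Ga$, and $k\ge2$.

We use cylindrical coordinates $(r,\varphi,z)$, and set
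$\Delta^*=\pa_r^2-r^{-1}\pa_r+\pa_z^2$. Recall that the axisymmetric
field
\begin{equation}\label{axi}
a=r^{-1}\big(-\pa_z\psi\,e_r+K(\psi)\,e_\varphi+\pa_r\psi\,e_z\big)
\end{equation}
is a steady Euler flow if $\Delta^*\psi=r^2H'(\psi)-KK'(\psi)$ for some
function $H$; see \cite{BH}. Its azimuthal vorticity is
$-r^{-1}\Delta^*\psi$.

\begin{lemma}\label{curve}
There are a function $\La(r)=\lambda_1r^2+\lambda_2$ and a closed,
strictly convex, analytic curve in the half-plane $r>0$, whose curvature
$\kappa$ and outer normal $(\cos\theta,\sin\theta)$ satisfy
\begin{equation}\label{curv}
r\kappa+5\cos\theta+3\La(r)=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be a convex combination of $h_0=(2r^2-5)/3$ and
$h_1=(33-64r^{-5})/31$. It maps $[1,2]$ onto $[-1,1]$, with $h'>0$. Let
$\varrho$ be its inverse, and consider the curve
$$
r=\varrho(\cos\theta),\qquad
dz/d\theta=\varrho'(\cos\theta)\cos\theta.
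$$
It has normal $(\cos\theta,\sin\theta)$ and curvature $h'(r)$. It is
closed if $\int_0^{2\pi}\varrho'(\cos\theta)\cos\theta\,d\theta=0$. This
integral is negative for $h=h_0$, since $\varrho'$ is then decreasing,
and positive for $h=h_1$, since $\varrho'$ is then increasing. So it
vanishes for some $h=c_1r^2+c_2+c_3r^{-5}$. Finally
$r\kappa+5\cos\theta=rh'+5h=7c_1r^2+5c_2$.
\end{proof}

Given $\varepsilon>0$, let $\Phi$ be a smooth convex function on
$[0,\infty)$, with $\Phi(\si)=\si^3$ near $0$ and $\Phi''=0$ for
$\si\ge\varepsilon$.

\begin{lemma}\label{ck}
For small $\varepsilon$ there is a smooth function $\si$ without
critical points, on a closed annulus in $r>0$ bounded by the above curve
$\{\si=0\}$ and by an analytic curve $\{\si=2\varepsilon\}$, such that
\begin{equation}\label{gs}
\Delta^*\Phi(\si)=\Phi''(\si)\big(r^2+\si\La(r)\big).
\end{equation}
On $\{\si=0\}$ it satisfies
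\begin{equation}\label{jet}
\nabla\si=r(\cos\theta,\sin\theta),\qquad
\Delta^*\si=\tfrac15(4r\kappa+2\La).
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta=|\nabla\si|$ and $E=\eta^2-r^2-\si\La$. Equation \eqref{gs}
becomes $\Delta^*\si+(\Phi''/\Phi')E=0$. We look for the level curves in
the form $x=(r,z)(\si,\xi)$, $2\pi$-periodic in $\xi$, with
$$
\pa_\xi x=\ell\,(-\sin\theta,\cos\theta),\qquad
\pa_\si x=\eta^{-1}(\cos\theta,\sin\theta).
$$
In these coordinates
$\Delta^*\si=\eta\,\pa_\si\eta+\eta\,\pa_\xi\theta/\ell-\eta\cos\theta/r$.
We are led to the following system for $Y=(x,\theta,\ell,E)$, in which
$\eta=(E+r^2+\si\La)^{1/2}$:
\begin{equation}\label{sys}
\begin{gathered}
\pa_\si x=\eta^{-1}(\cos\theta,\sin\theta),\qquad
\pa_\si\theta=-\ell^{-1}\pa_\xi(\eta^{-1}),\qquad
\pa_\si\ell=\eta^{-1}\pa_\xi\theta,\\
E(\si)=\int_0^\si\Big(\frac{\Phi'(\si')}{\Phi'(\si)}\Big)^2G(\si')\,d\si',\\
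G=-\frac{2\eta\,\pa_\xi\theta}{\ell}+\frac{2\eta\cos\theta}{r}
-\frac{(2r+\si\La')\cos\theta}{\eta}-\La.
\end{gathered}
\end{equation}
The initial value $Y_0$ is given by the curve of Lemma \ref{curve}, with
$\theta=\xi$, $\ell=1/\kappa$, $E=0$. The first line of \eqref{sys}
propagates the relation $\pa_\xi x=\ell(-\sin\theta,\cos\theta)$.

In integral form, each component of $Z=Y-Y_0$ is an integral over
$(0,\si)$, with a weight between $0$ and $1$. The function which
multiplies the weight is analytic in $(\si,Y)$, affine in $\pa_\xi Y$,
and independent of $\Phi$. We argue as for the abstract
Cauchy-Kowalevski theorem; cf.\ \cite{Ni}. Fix a small $\rho>0$, and set
$R=\rho-|\mathrm{Im}\,\xi|-\lambda\si$. Consider functions $Z$ which are
continuous on $\{\si\ge0,\ R>0\}$, and holomorphic and periodic in
$\xi$, with the norm $\sup(|Z|+R^{1/2}|\pa_\xi Z|)$. On a small ball of
this space, the integrands and their Lipschitz constants with respect to
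$Z$ are bounded by $CR^{-1/2}$. By Cauchy's estimate, the same holds for
their $\xi$ derivatives with $CR^{-3/2}$. Since
$$
\int_0^\si R^{-1/2}\,d\si'\le\frac{2\sqrt\rho}{\lambda},\qquad
\int_0^\si R^{-3/2}\,d\si'\le\frac{2}{\lambda}\,R^{-1/2},
$$
the integral operator is a contraction of the ball for some large
$\lambda$, independent of $\Phi$.

We obtain a solution for $0\le\si\le\rho/(2\lambda)$, analytic in $\xi$,
with $|Z|\le C\si$ for real $\xi$, uniformly in $\varepsilon$. Near
$\si=0$ we have $E=\si\int_0^1\tau^4G(\tau\si)\,d\tau$. This formula and
\eqref{sys} show, by induction, that $Y$ is smooth up to $\si=0$. The
first derivatives of $x$ differ by $O(\si)$ from their initial values.
Hence $x$ embeds $[0,2\varepsilon]\times(\R/2\pi\mathbb Z)$ in $r>0$ if
$\varepsilon$ is small. At $\si=0$ we have $\eta=r$ and
$G=-2r\kappa-\La$. Since $\Phi''/\Phi'=2/\si$ near $0$, we get there
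$\Delta^*\si=-2\pa_\si E=-2G/5$. This proves \eqref{jet}.
\end{proof}

\emph{Proof of Theorem \ref{example}}: Let $\Om$ be the solid of
revolution generated by $\{0<\si<2\varepsilon\}$. Define $a$ by
\eqref{axi}, with $\psi=\Phi(\si)$ and
$$
H=\int_0^\si(1+\lambda_1\tau)\,\Phi'\Phi''\,d\tau,\qquad
K=\Big(C_0-2\lambda_2\int_0^\si\tau\,\Phi'\Phi''\,d\tau\Big)^{1/2},
$$
where $C_0$ is large. By \eqref{gs}, $a$ is a steady Euler flow. It is
smooth in $\oO$, and it is tangent to the two boundary tori, because
$\psi$ is constant on each of them. For $\si\ge\varepsilon$, $K$ is
constant and $\Delta^*\psi=0$, so $b=0$. Near $\si=0$ we have
$K=\sqrt{C_0}+O(\si^5)$, and therefore
$$
b=-6rf\,e_\varphi+O(\si^4),\qquad f=\si+\si^2\La/r^2.
$$
So $b$ vanishes exactly to first order on $\{\si=0\}$. Finally
$\Delta(rfe_\varphi)=r(\Delta^*f+4r^{-1}\pa_rf)\,e_\varphi$. On
$\{\si=0\}$, \eqref{jet} and \eqref{curv} give
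$$
\Delta^*f+4r^{-1}\pa_rf=\Delta^*\si+4\cos\theta+2\La
=\tfrac45\,(r\kappa+5\cos\theta+3\La)=0.
$$
This proves \eqref{goal}. \qed

\end{document}
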